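\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gd}{\hat G_D}
\newcommand{\phD}{\hat p_D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[The Green function of shot-down stable processes]{A short proof of the Green function estimate for shot-down stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J45 (primary), 60J35, 60J76, 35R09 (secondary)}
\keywords{shot-down process, fractional Laplacian, Green function, chain of balls}

\begin{document}

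\begin{abstract}
Bogdan, Jastrz\k{e}bski, Kassmann, Kijaczko and Pop\l awski proved that the shot-down and the killed isotropic stable processes have comparable Green functions in bounded $C^{1,1}$ domains. We give a short proof of their theorem. One chain of congruent balls, of bounded length, yields the sharp lower bound for every pair of points. The argument does not need the symmetry, continuity or semigroup property of the shot-down heat kernel.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be the isotropic $\alpha$-stable L\'evy process in $\Rd$ and let $D\subset\Rd$ be open. Consider the \emph{first exit time} and the \emph{shot-down time},
\[
\tau_D=\inf\{t>0: X_t\notin D\},\qquad
\sigma_D=\inf\{t>0: [X_{t-},X_t]\not\subset D\},
\]
where $[v,w]$ denotes the segment with endpoints $v$ and $w$. Terminating $X$ at $\tau_D$ gives the killed process. Terminating it at $\sigma_D\le\tau_D$ gives the \emph{shot-down process}, which also dies when it jumps over $D^c$. The latter was introduced by Bogdan, Jastrz\k{e}bski, Kassmann, Kijaczko and Pop\l awski \cite{BJKKP}. They proved that its Green function $\Gd$ is comparable to the Green function $G_D$ of the killed process if $d>\alpha$ and $D$ is bounded, connected and $C^{1,1}$. This holds although, as they also showed, the two heat kernels are not comparable unless $D$ is convex. Our purpose is to give a simpler proof of the Green function estimate, stated below as Theorem~\ref{thm:main}.

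Section~\ref{sec:prelim} contains the notation, the classical facts we use and a geometric lemma. In Section~\ref{sec:heat} we draw two inequalities from the definition of the heat kernel. The theorem is proved in Section~\ref{sec:green}.

We now compare our argument with that of \cite[Section~5]{BJKKP}, the only earlier proof known to us. In both, the upper bound follows from $\Gd\le G_D$ and the classical estimate of $G_D$ \cite{K,CS}, so the problem is the lower bound. In \cite{BJKKP} it is obtained by considering six configurations of the points $x$ and $y$. The proof uses a Harnack lower bound along polygonal lines, the Harnack chains of \cite{JK}, and the symmetry of $\Gd$, for which stable bridges are constructed and reversed in time.

Here we move each point of $D$ to the center of an inscribed ball of radius $\rho$. This map is $2$-Lipschitz (Lemma~\ref{lem:center}). Hence \emph{any} sequence of points of $D$ with steps at most $\rho/8$ produces a chain of well overlapping balls, however close to $\partial D$ the points may be. We take $\rho=8|x-y|$, truncated at the localization radius of $D$. Then the chain from $x$ to $y$ has bounded length, and for nearby points it consists of two balls. The first ball gives the boundary decay in $x$, and the last ball gives the decay in $y$ and the singularity on the diagonal. Thus there are no separate interior and boundary cases, and $x$ and $y$ are never interchanged. The only estimate used for the lower bound comes from M.~Riesz's formula for the Green function of a ball.

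The idea of passing \emph{infima} of $\Gd(\cdot,y)$ from ball to ball by a supermean value property is taken from \cite{BJKKP}. Lemmas~\ref{lem:basic} and~\ref{lem:harnack} are variants of results there, and we prove them from the definitions. The estimate of a hitting probability by an occupation time in Lemma~\ref{lem:harnack} is a standard device, and so is shifting points along the inner normal, see, e.g., \cite{CKS}. Lemma~\ref{lem:center} is an instance of Federer's Lipschitz bound for the projection onto a set of positive reach \cite[Theorem~4.8]{F}, and we include its short proof.

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<\alpha<2$ and $d>\alpha$. We write $B(z,\rho)$ for the open ball with center $z$ and radius $\rho$, and $\delta_U(x)=\dist(x,U^c)$. The relation $f\approx g$ means that $C^{-1}g\le f\le Cg$ for some constant $C$. Numbered constants $c_1,c_2,\dots$ are positive and depend only on $d$ and $\alpha$.

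\begin{definition}
An open set $D\subset\Rd$ is $C^{1,1}$ \emph{at scale} $r_0>0$ if each $Q\in\partial D$ is the point of tangency of two open balls of radius $r_0$, an \emph{inner} one contained in $D$ and an \emph{outer} one contained in $D^c$.
\end{definition}

From now on $D$ is a nonempty, bounded, connected open set which is $C^{1,1}$ at scale $r_0$. This is the setting of \cite[Section~5.2]{BJKKP}.

\subsection{The killed process}

We consider $X$ on the space of c\`adl\`ag paths, with the usual augmented filtration $(\mathcal F_t)$, shifts $\theta_t$ and laws $\PP_x$. The process is strong Markov and quasi-left continuous, and it has a jointly continuous transition density $p(t,x,y)$, see \cite{S}. For a bounded open set $U$, $t>0$ and $x,y\in\Rd$, let
\begin{equation}\label{eq:hunt}
p_U(t,x,y)=p(t,x,y)-\E_x[\tau_U<t;\,p(t-\tau_U,X_{\tau_U},y)]
\end{equation}
and $G_U(x,y)=\int_0^\infty p_U(t,x,y)\,dt$. As is well known, $\int_A G_U(x,y)\,dy$ is the expected time which $X$ spends in the Borel set $A$ before $\tau_U$, and $G_D$ vanishes off $D\times D$.

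We need two classical results. The first is Riesz's formula \cite{R,BGR}: for $B=B(z,\rho)$ and $v,w\in B$,
\[
G_B(v,w)=c_1|v-w|^{\alpha-d}\int_0^{W}\frac{s^{\alpha/2-1}}{(1+s)^{d/2}}\,ds,
\qquad W=\frac{(\rho^2-|v-z|^2)(\rho^2-|w-z|^2)}{\rho^2|v-w|^2},
\]
and $G_B(v,v)=\infty$. Since $d>\alpha$, the integral is comparable to $(1\wedge W)^{\alpha/2}$. Furthermore, $W\approx\delta_B(v)\delta_B(w)/|v-w|^2$ and $|v-w|<2\rho$. Therefore, with
\[
\psi_B(v)=(\delta_B(v)/\rho)^{\alpha/2}\le1,
\]
we have
\begin{equation}\label{eq:ball}
c_2\,\rho^{\alpha-d}\psi_B(v)\psi_B(w)\le G_B(v,w)\le c_3|v-w|^{\alpha-d},\qquad v,w\in B.
\end{equation}
The second result is the upper bound
\begin{equation}\label{eq:upper}
G_D(x,y)\le C|x-y|^{\alpha-d}\Big(1\wedge\frac{\delta_D(x)\delta_D(y)}{|x-y|^2}\Big)^{\alpha/2},\qquad x,y\in D,
\end{equation}
where $C=C(d,\alpha,D)$. For $d\ge2$ it is due to Kulczycki \cite{K} and Chen and Song \cite{CS}. For $d=1$ the set $D$ is a ball, and \eqref{eq:upper} follows from Riesz's formula.

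\subsection{Inscribed balls}

\begin{lemma}\label{lem:center}
Let $0<\rho\le r_0$. There is a map $x\mapsto x^*$ on $D$ such that for all $x,y\in D$,
\[
B(x^*,\rho)\subset D,\qquad \delta_{B(x^*,\rho)}(x)=\delta_D(x)\wedge\rho,\qquad |x^*-y^*|\le2|x-y|.
\]
\end{lemma}

\begin{proof}
If $\delta_D(x)\ge\rho$, we let $x^*=x$. Otherwise we pick a point $Q\in\partial D$ nearest to $x$. The inner and outer balls at $Q$ have centers $Q+r_0e$ and $Q-r_0e$ for some unit vector $e$. The ball $B(x,\delta_D(x))$ misses the outer ball and touches it at $Q$, so $x=Q+\delta_D(x)e$. We let $x^*=Q+\rho e$. Then $B(x^*,\rho)$ lies in the inner ball, and the first two assertions follow.

Let $v=y^*-x^*$. We claim that
\begin{equation}\label{eq:angle}
(x-x^*)\cdot v\le|v|^2/4.
\end{equation}
This is trivial if $x^*=x$. If $x^*\ne x$, then $B(y^*,\rho)$ misses the outer ball at $Q$, whose center is $x^*-(r_0+\rho)e$. Thus $|v+(r_0+\rho)e|\ge r_0+\rho$, and squaring gives
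\[
-e\cdot v\le\frac{|v|^2}{2(r_0+\rho)}\le\frac{|v|^2}{4\rho}.
\]
Since $x-x^*=-(\rho-\delta_D(x))e$, we get \eqref{eq:angle}. In the same way, $(y^*-y)\cdot v\le|v|^2/4$. The sum of the two inequalities is $(x-y+v)\cdot v\le|v|^2/2$. Hence $|v|^2\le2(y-x)\cdot v\le2|x-y|\,|v|$.
\end{proof}

\section{The heat kernel of the shot-down process}\label{sec:heat}

The time $\sigma_D$ is the hitting time of a closed set by the progressively measurable process $(X_{t-},X_t)$, so it is a stopping time by the debut theorem \cite{B}. Following \cite{BJKKP}, for $t>0$ and $x,y\in\Rd$ we define
\begin{equation}\label{eq:hunthat}
\phD(t,x,y)=p(t,x,y)-\E_x[\sigma_D<t;\,p(t-\sigma_D,X_{\sigma_D},y)]
\end{equation}
and $\Gd(x,y)=\int_0^\infty\phD(t,x,y)\,dt$.

For every open ball $B\subset D$ and $x\in B$ we have
\begin{equation}\label{eq:order}
\tau_B\le\sigma_D\qquad\PP_x\text{-a.s.}
\end{equation}
Indeed, let $U_k\ni x$ be smaller concentric balls increasing to $B$. Before $\tau_{U_k}$, the segment $[X_{t-},X_t]$ lies in the convex set $\overline{U_k}\subset D$, so $\tau_{U_k}\le\sigma_D$. By quasi-left continuity, $\tau_{U_k}\uparrow\tau_B$ almost surely.

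\begin{lemma}\label{lem:basic}
Let $x,y\in\Rd$.
\begin{itemize}
\item[(a)] $0\le\Gd(x,y)\le G_D(x,y)$. If $B\subset D$ is an open ball and $x\in B$, then $\Gd(x,y)\ge G_B(x,y)$.
\item[(b)] For every stopping time $T$, $\Gd(x,y)\ge\E_x[T<\sigma_D;\,\Gd(X_T,y)]$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $t>0$. Let $M_s=p(t-s,X_s,y)$ for $0\le s<t$ and $M_s=0$ for $t\le s\le\infty$. By the Chapman--Kolmogorov equation for $p$, $M$ is a martingale on $[0,t)$. So it is a nonnegative right-continuous supermartingale on $[0,\infty]$. By optional stopping \cite[Theorem~II.3.3]{RY}, $\E_xM_S$ is finite and nonincreasing in the stopping time $S$. Formulas \eqref{eq:hunt} and \eqref{eq:hunthat} read
\[
p_U(t,x,y)=\E_x[M_0-M_{\tau_U}],\qquad \phD(t,x,y)=\E_x[M_0-M_{\sigma_D}].
\]
Thus (a) follows from $0\le\sigma_D\le\tau_D$ and \eqref{eq:order}, upon integrating in $t$.

On $\{T<\sigma_D\}$ we have $\sigma_D=T+\sigma_D\circ\theta_T$. Since $M$ vanishes from time $t$ on, the strong Markov property gives
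\[
\phD(t,x,y)\ge\E_x[M_{T\wedge\sigma_D}-M_{\sigma_D}]
=\E_x[T<\sigma_D,\ T<t;\ \phD(t-T,X_T,y)].
\]
We integrate in $t$ and obtain (b) by Tonelli's theorem.
\end{proof}

\section{The Green function}\label{sec:green}

\subsection{Lower bound in one ball}

The next inequality holds up to the boundary of the ball, so it will serve both for the links of the chain and for the boundary decay.

\begin{lemma}\label{lem:harnack}
Let $B=B(z,\rho)\subset D$ and $K=\overline{B(z,\rho/2)}$. There is $c_4\in(0,1)$ such that
\[
\Gd(x,y)\ge c_4\,\psi_B(x)\inf_{w\in K}\Gd(w,y),\qquad x\in B,\ y\in D.
\]
\end{lemma}

\begin{proof}
Let $T=\inf\{t\ge0:X_t\in K\}$. If $T<\infty$, then $X_T\in K$. By Lemma~\ref{lem:basic}(b) and \eqref{eq:order},
\[
\Gd(x,y)\ge\PP_x(T<\tau_B)\inf_{w\in K}\Gd(w,y).
\]
Let $h(v)=\int_KG_B(v,w)\,dw$, the expected time spent in $K$ before $\tau_B$. By \eqref{eq:ball}, we have $c_5\rho^\alpha\psi_B\le h\le c_6\rho^\alpha$ on $B$. No time is spent in $K$ before $T$, so the strong Markov property yields
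\[
c_5\rho^\alpha\psi_B(x)\le h(x)=\E_x[T<\tau_B;\,h(X_T)]\le c_6\rho^\alpha\,\PP_x(T<\tau_B).\qedhere
\]
\end{proof}

\subsection{Sharp estimates}

\begin{theorem}[\cite{BJKKP}]\label{thm:main}
Let $0<\alpha<2$, $d>\alpha$, and let $D\subset\Rd$ be a bounded connected $C^{1,1}$ open set. Let $r(x,y)=\delta_D(x)\vee|x-y|\vee\delta_D(y)$. Then
\begin{equation}\label{eq:main}
\Gd(x,y)\approx\frac{\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}}{r(x,y)^\alpha}\,|x-y|^{\alpha-d},\qquad x,y\in D,
\end{equation}
and $\Gd\approx G_D$ on $\Rd\times\Rd$. The constant in the lower bound of \eqref{eq:main} depends only on $d$, $\alpha$ and $\diam(D)/r_0$.
\end{theorem}

\begin{proof}
Denote the right-hand side of \eqref{eq:main} by $\Phi(x,y)$. For $x=y$ all the functions are infinite, by Lemma~\ref{lem:basic}(a). So we fix distinct $x,y\in D$ and write $r=r(x,y)$.

If $r>2|x-y|$, then $\delta_D(x)\wedge\delta_D(y)\ge r-|x-y|>r/2$. Hence the minimum in \eqref{eq:upper} never exceeds $4\delta_D(x)\delta_D(y)/r^2$, and Lemma~\ref{lem:basic}(a) gives
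\[
\Gd(x,y)\le G_D(x,y)\le2^\alpha C\,\Phi(x,y).
\]
Since $0\le\Gd\le G_D=0$ off $D\times D$, it only remains to bound $\Gd(x,y)$ from below by a multiple of $\Phi(x,y)$.

Let
\[
\rho=r_0\wedge8|x-y|.
\]
As $D$ is connected, there are points $x=x_0,x_1,\dots,x_n=y$ in $D$ with $|x_i-x_{i+1}|\le\rho/8$. We take $n$ as small as possible. Then
\[
n\le N:=2\big(1+16\diam(D)/r_0\big)^d.
\]
Indeed, if $\rho=8|x-y|$, then $n=1$. If $\rho=r_0$, then by minimality the balls $B(x_{2k},r_0/16)$, $0\le2k\le n$, are disjoint. They lie in $B(x,\diam(D)+r_0/16)$, and we compare the volumes.

Using the map of Lemma~\ref{lem:center}, we let
\[
B_i=B(x_i^*,\rho)\subset D,\qquad K_i=\overline{B(x_i^*,\rho/2)},\qquad m_i=\inf_{w\in K_i}\Gd(w,y).
\]
We have $|x_i^*-x_{i+1}^*|\le\rho/4$, so $\psi_{B_{i+1}}\ge4^{-\alpha/2}\ge1/4$ on $K_i$. By Lemma~\ref{lem:harnack},
\[
\Gd(x,y)\ge c_4\,\psi_{B_0}(x)\,m_0\qquad\text{and}\qquad m_i\ge\frac{c_4}{4}\,m_{i+1},\quad 0\le i<n.
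\]
In the last ball, $\psi_{B_n}\ge1/2$ on $K_n$, so Lemma~\ref{lem:basic}(a) and \eqref{eq:ball} give
\[
m_n\ge\inf_{w\in K_n}G_{B_n}(w,y)\ge\frac{c_2}{2}\,\rho^{\alpha-d}\psi_{B_n}(y).
\]
Altogether,
\[
\Gd(x,y)\ge c_2\,(c_4/4)^{N+1}\rho^{\alpha-d}\,\psi_{B_0}(x)\,\psi_{B_n}(y).
\]
Finally, $\rho\le8|x-y|\le8r$ and $\delta_D(x)\le r$. By Lemma~\ref{lem:center},
\[
\psi_{B_0}(x)=\Big(1\wedge\frac{\delta_D(x)}{\rho}\Big)^{\alpha/2}\ge\Big(\frac{\delta_D(x)}{8r}\Big)^{\alpha/2},
\]
and likewise $\psi_{B_n}(y)\ge(\delta_D(y)/(8r))^{\alpha/2}$. Also, $\rho^{\alpha-d}\ge(8|x-y|)^{\alpha-d}$. We conclude that
\[
\Gd(x,y)\ge8^{-d}c_2\,(c_4/4)^{N+1}\,\Phi(x,y).\qedhere
\]
\end{proof}

\end{document}
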